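# Counting Matchings in Square Lattice Regions without Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that counting the matchings of a simply connected region of the square lattice is #P-complete. This holds already for a rectangular grid from which some vertices of the top row have been deleted. More generally, the monomer-dimer partition function is #P-hard on these graphs for every fixed nonzero algebraic monomer weight that is integral at some prime above 2. At weight zero it is computable in polynomial time. The interior of such a region is uniform, so no gadget can be placed there. We use instead that the transfer matrix acts linearly on creation and annihilation operators modulo 2, and we treat its deviation from linearity as 2-adic noise, which an error-detecting construction removes.

## 1 Introduction

The monomer-dimer problem is one of the oldest counting problems of statistical mechanics [5]. For a graph $G=(V,E)$ and a monomer weight $m$, its partition function is

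$$Z_m(G)=\sum_{M} m^{|V|-2|M|},$$

where $M$ ranges over the matchings of $G$. Thus $Z_1$ counts all matchings and $Z_0$ counts perfect matchings. On planar graphs, $Z_0$ is computable in polynomial time by the method of Kasteleyn, Temperley and Fisher [11, 19]. This remains true if monomers are allowed on the boundary only [4]. The value $Z_1$ can be approximated efficiently on all graphs [10].

Computing $Z_1$ exactly is #P-complete, by a theorem of Valiant [21]. Jerrum [9] proved that it remains so on planar graphs. Vadhan [20] and Xia, Zhang and Zhao [23] extended this to planar bipartite graphs of small degree, and Curticapean [3] studied the dependence on the number of monomers.

Jerrum's theorem is often quoted as a statement about the square lattice (see for example [13]). However, these reductions encode the instance in the structure of the graph, and drawing such a graph in the lattice produces a region with many holes. For simply connected regions, Pak and Yang proved hardness of counting tilings by a large, specially designed set of rectangles [16], and of counting domino tilings in three dimensions [17]. To our knowledge, the complexity of the planar monomer-dimer problem on lattice regions without holes was open.

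In this paper we settle it, using regions that differ from a rectangle only along one side. For $B\subseteq[\ell]=\{1,\dots,\ell\}$, let $R(n,\ell,B)$ be the subgraph of the square lattice induced on

$$([\ell]\times[n])\ \cup\ (B\times\{n+1\}).$$

**Problem:** `Monomer-Dimer`$(m)$.

**Input:** Integers $n,\ell$ in unary, and a set $B\subseteq[\ell]$ with no two consecutive elements.

**Output:** $Z_m(R(n,\ell,B))$.

Call an algebraic number $m$ *admissible* if $m\neq0$ and $m$ is integral at some prime of $\mathbb Q(m)$ above 2. All nonzero algebraic integers are admissible, and so are all nonzero rationals with odd denominator. Our main theorem (Theorem 7.1) says that `Monomer-Dimer`$(m)$ is #P-hard for every admissible $m$. In particular, counting the tilings of a simply connected region by monominoes and dominoes is #P-complete. It also follows that boundary monomer correlations on a full rectangle are #P-hard (Corollary 7.2), although at close packing they are Pfaffians [4].

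The difficulty is that any hard instance contains a large solid block of the lattice. All information must cross this block, and we cannot modify it. We regard the $n$ rows as qubits and the columns as time, so that a column applies the transfer matrix $T$ and the set $B$ acts on the top qubit only. The proof has four steps.

1. If $T^{-1}$ and arbitrary boundary weights were available, we could apply any gate to a bounded number of top qubits (Section 3).
2. Modulo 2, the same operations permute the qubits in polynomially many steps. The error has a special form: a term acting on $d$ qubits has valuation $\Omega(d)$ (Section 4).
3. For suitable $n$, a small power of $T$ is the identity modulo 2. This lets us interpolate $T^{-1}$, and then the boundary weights, to any 2-adic precision (Section 5).
4. A #P-hard exponential sum can be encoded so that the errors of step 2 only multiply it by a unit (Section 6).

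Several ingredients have earlier sources. The transfer matrix is Lieb's [14], and its negative powers appear in the reciprocity theorem of [1]. Interpolation by iterating a gadget goes back to [21, 20], and our 2-adic version uses the binomial expansion from Skolem's method. The disappearance of signs modulo 2 underlies the algorithms for permanents and hafnians modulo $2^j$ [22, 6]. The Frobenius argument for the period is standard for linear cellular automata [15]. Controlling a free-fermion chain from one end was studied in [2, 12]. The encoding in step 4 combines repetition with additive secret sharing, as in Shor's code [18] and private circuits [8].

Two questions remain open. The first concerns nonadmissible weights such as $m=1/2$, where reduction modulo 2 is unavailable. The second concerns full rectangles. There are only polynomially many of these of a given size, so some boundary data is necessary for #P-hardness unless $\#\mathrm P\subseteq \mathrm{FP}/\mathrm{poly}$.

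## 2 Preliminaries

Hardness is with respect to polynomial-time Turing reductions. All computations take place in a fixed number field.

Number the rows of $[\ell]\times[n]$ by $1,\dots,n$ from the top. To each row we attach a *qubit*, that is, a two-dimensional space with basis $|0\rangle,|1\rangle$. We write $|\mathbf 0\rangle$ for the all-zero basis vector of the tensor product. On one qubit let

$$a=|1\rangle\langle0|,\qquad b=|0\rangle\langle1|,\qquad z=ab-ba=2ab-1.$$

Then $a^2=b^2=0$, $ab+ba=1$, $z^2=1$ and $[z,a]=2a$. A subscript $i$ means that the operator acts on qubit $i$. Operators on different qubits commute, and we set $a_0=a_{n+1}=b_0=b_{n+1}=0$. Define

$$V=\prod_{i=1}^n(1+ma_i)\prod_{i=1}^{n-1}(1+a_ia_{i+1}),\qquad X=\prod_{i=1}^n(a_i+b_i),\qquad T=XV,\qquad Q=m+a_1 .$$

**Proposition 2.1.** *Suppose $B$ has no two consecutive elements. Then $Z_m(R(n,\ell,B))=\langle\mathbf 0|C_\ell\cdots C_1|\mathbf 0\rangle$, where $C_j=TQ$ for $j\in B$ and $C_j=T$ otherwise.*

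*Proof.* Process the columns from left to right. Qubit $i$ equals 1 when the vertex in row $i$ of the current column is already covered. The extra vertex above a column in $B$ is either a monomer or is matched to row 1, which gives $Q$. The operator $V$ covers further vertices by monomers and vertical dimers. The remaining vertices must be matched into the next column, which gives $X$. ∎

Conjugation by $X$ exchanges $a_i$ and $b_i$, and $V$ commutes with every $a_i$. Hence, for every polynomial $f$,

$$T f(a_1,\dots,a_n)T^{-1}=f(b_1,\dots,b_n). \tag{1}$$

If $u$ does not act on qubit $i$, then direct multiplication gives

$$(1+ua_i)\,b_i\,(1-ua_i)=b_i+uz_i-u^2a_i. \tag{2}$$

The factors of $V$ that act on qubit $i$ multiply to $1+u_ia_i$, where $u_i=m+a_{i-1}+a_{i+1}$. Since $Xz_iX=-z_i$, we get

$$T^{-1}z_iT=-z_i-2a_i(m+a_{i-1}+a_{i+1}). \tag{3}$$

A *word* is a formal product of letters $T$, $T^{-1}$ and $1+\lambda a_1$, where the *coefficients* $\lambda$ are algebraic numbers. We identify a word $W$ with the operator it represents and call $\langle\mathbf 0|W|\mathbf 0\rangle$ its *amplitude*.

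We use two facts about linear algebraic groups over $\overline{\mathbb Q}$ [7, §7.5 and §13.1]. A subgroup generated by closed connected subgroups is closed and connected. If $H,H'$ are closed connected subgroups with $\operatorname{Lie}H\subseteq\operatorname{Lie}H'$, then $H\subseteq H'$.

## 3 Gates on the top qubits

**Lemma 3.1.** *Let $m\ne0$ and $g\in \mathrm{SL}(2^r,\overline{\mathbb Q})$. There is a word $W_g$, independent of $n$, which for all sufficiently large $n$ acts as $g$ on the first $r$ qubits and as the identity on the others.*

*Proof.* Conjugation by $T^{\pm1}$ sends an operator on the first $j$ qubits to an operator on the first $j+1$ qubits, by a rule that is the same for all $n>j$. We may therefore work on a half-infinite chain, with operators that act on finitely many qubits. Let $\mathfrak L$ be the Lie algebra over $\overline{\mathbb Q}$ generated by the operators $\xi_t=T^ta_1T^{-t}$ for $t\in\mathbb Z$. It is invariant under conjugation by $T^{\pm1}$.

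We show by induction on $i$ that $a_i$ and $a_{i-1}a_i$ lie in $\mathfrak L$. This is clear for $i=1$. Assume it for $i$, and write the subscripts $i,i+1,i+2$ as $1,2,3$.

By (1), $\mathfrak L$ contains $b_1$, and hence $z_1$. By (3) and the induction hypothesis it contains $a_1a_2$, and by (1) it contains $b_1b_2$. It therefore contains

$$[a_1a_2,b_1]=z_1a_2,\qquad [a_1,b_1b_2]=z_1b_2,\qquad [a_1a_2,b_1b_2]=\tfrac12(z_1+z_2).$$

So $z_2\in\mathfrak L$, and (3) gives $p=a_2(m+a_3)\in\mathfrak L$. Put $q=[p,z_1b_2]=z_1z_2(m+a_3)$. Then

$$[q,p]=2m^2z_1a_2+4m\,z_1a_2a_3,\qquad [q,z_1a_2a_3]=2m\,a_2a_3 .$$

As $m\neq0$, the first identity gives $z_1a_2a_3\in\mathfrak L$, and the second then gives $a_2a_3\in\mathfrak L$. Hence $a_2=(p-a_2a_3)/m\in\mathfrak L$. This completes the induction.

Thus $\mathfrak L$ contains $\mathfrak{sl}_2$ on every qubit. Commuting these with $a_ia_{i+1}$ gives $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ on every adjacent pair. It follows by induction on $j$ that $\mathfrak L$ contains every nonidentity tensor product of Pauli matrices on the first $j$ qubits. Indeed, let $A$ be such a product, or the identity, on the first $j-1$ qubits, and let $\sigma,\sigma',\tau,\tau'$ be nonidentity Pauli matrices. The new products come from

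$$[A\otimes\sigma\otimes 1,\ 1\otimes\sigma'\otimes\tau]=A\otimes[\sigma,\sigma']\otimes\tau,\qquad [A\otimes\sigma\otimes\tau,\ 1\otimes\sigma\otimes\tau']=A\otimes1\otimes[\tau,\tau'].$$

So finitely many $\xi_t$ generate a Lie algebra containing $\mathfrak{sl}(2^r)$ on the first $r$ qubits. The corresponding one-parameter groups $\{1+\lambda\xi_t\}$ generate a closed connected group whose Lie algebra contains these $\xi_t$. This group therefore contains $g$. Finally, $1+\lambda\xi_t=T^t(1+\lambda a_1)T^{-t}$ is a word. ∎

We now fix the constants for the rest of the paper. Let $m$ be admissible and let $\omega$ be a primitive cube root of unity. Let $\mathcal S$ be the finite set of $2^{11}\times2^{11}$ matrices with determinant 1 and entries in $\{0,\pm1,\omega,\omega^2\}$. Fix a word $W_g$ for each $g\in\mathcal S$.

Let $F$ be a number field containing $m$, $\omega$ and the coefficients of these words. Choose a prime of $F$ above 2 at which $m$ is integral. Let $O$ be its local ring, $\pi$ a uniformizer, $\nu$ the valuation with $\nu(\pi)=1$, and $k=O/\pi O$ the residue field. Then $\nu(2)\geq1$, the number 3 is a unit, and $|k|\ge4$ because $\omega\in O$.

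Let $\Lambda$ consist of the coefficients of the words $W_g$ together with a set of representatives of $k$ in $O$. From now on all words have coefficients in the finite set $\Lambda$. We take $n\ge 11$ large enough for every $W_g$.

## 4 The transfer matrix modulo 2

Call the operators $a_i,b_i$ *generators*. A *monomial* is a product $\mu=\prod_i\mu_i$ with $\mu_i\in\{1,a_i,b_i,a_ib_i\}$, and its degree is the number of generators in it. The monomials form an $O$-basis of the $2^n\times2^n$ matrices over $O$. For $A=\sum_\mu A_\mu\mu$ and $\theta>0$, put

$$w_\theta(A)=\min_\mu\big(\nu(A_\mu)-\theta\deg\mu\big).$$

A product of monomials of degrees $d$ and $d'$ is an integer combination of monomials of degree at most $d+d'$. Hence $w_\theta(AA')\ge w_\theta(A)+w_\theta(A')$.

**Definition 4.1.** An operator $U\in\mathrm{GL}(2^n,O)$ is *tame* if $w_{1/2}(UxU^{-1})\ge-\frac12$ for every generator $x$. A *noise operator* is an operator $\varepsilon\big(1+\sum_{\mu\ne1}c_\mu\mu\big)$, where $\varepsilon$ is a unit of $O$ and $\nu(c_\mu)>\frac15\deg\mu$ for all $\mu\neq1$.

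A monomial of degree $d$ is a product of $d$ generators, so conjugation by a tame operator does not decrease $w_{1/2}$. Products of tame operators are therefore tame.

The operator $X$ and all permutations of the qubits are tame. By (2), so are $1+\lambda a_i$ for $\lambda\in O$, and $1\pm a_ia_j$ for $i\neq j$. The reason is that the terms of degree 2 or 3 in (2) carry the factor 2 from $z_i=2a_ib_i-1$. Hence $T$ and $T^{-1}$ are tame.

If $U$ is tame, all coefficients of degree at least 2 in $UxU^{-1}$ vanish modulo $\pi$. So conjugation by $U$ induces a linear map $\rho(U)$ on the $2n$-dimensional space

$$\mathcal M=\operatorname{span}_k(1,a_1,b_1,\dots,a_n,b_n)\,/\,k\cdot1 .$$

In characteristic 2, the expression $\beta(x,y)=xy+yx$ is a scalar. It defines a nondegenerate alternating form on $\mathcal M$, with $\beta(a_i,b_i)=1$ and all other pairs of generators orthogonal. The map $\rho$ is multiplicative, and $\rho(U)$ preserves $\beta$.

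**Lemma 4.2.** *If $U$ is tame and $\rho(U)$ is the identity, then $U$ is a noise operator.*

*Proof.* For a generator $x$ write $UxU^{-1}=x+\delta_x$. Modulo $\pi$, the operator $\delta_x$ is a scalar $\gamma$. Squaring gives $0=(x+\gamma)^2=\gamma^2$, so $\gamma=0$. By tameness, each coefficient of degree $d$ in $\delta_x$ thus has valuation at least $\max(1,\frac{d-1}2)$. This gives $w_{1/5}(\delta_x)\ge\frac25$. Since $[U,x]=\delta_xU$, we obtain

$$w_{1/5}([U,x])\ge w_{1/5}(U)+\tfrac25. \tag{4}$$

Suppose the minimum defining $w_{1/5}(U)$ is attained at a monomial $\mu\ne1$, and choose $i$ with $\mu_i\ne1$. Write $U=U_0+a_iU_1+b_iU_2+a_ib_iU_3$, where the $U_j$ do not act on qubit $i$. Then

$$[a_i,U]=(2a_ib_i-1)U_2-a_iU_3,\qquad [b_i,U]=(1-2a_ib_i)U_1+b_iU_3 .$$

Up to sign, the coefficient of $\mu$ in $U$ occurs in one of these commutators, on a monomial of degree $\deg\mu-1$. That commutator has $w_{1/5}\le w_{1/5}(U)+\frac15$, contradicting (4).

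So the minimum is attained only at $\mu=1$. Hence $U=\varepsilon(1+\sum_{\mu\neq1} c_\mu\mu)$ with $\nu(c_\mu)>\frac15\deg\mu$. The second factor is the identity modulo $\pi$ and $\det U$ is a unit, so $\varepsilon$ is a unit. ∎

Let $\rho_T=\rho(T)$. Let $J$ act on each of $\operatorname{span}(a_i)$ and $\operatorname{span}(b_i)$ as $m^2I+A$, where $A$ is the adjacency matrix of the path on $n$ vertices. By (1), and by (2) with $u=u_i$,

$$\rho_Ta_i=b_i,\qquad \rho_Tb_i=a_i+Jb_i .$$

So $\rho_T$ commutes with $J$, and

$$\rho_T^2+J\rho_T+1=0. \tag{5}$$

**Lemma 4.3.** *There is a constant $\kappa\geq 1$ with the following property. If $L=n+1$ is a power of 2 and $P=\kappa L$, then $T^P\equiv1\pmod\pi$.*

*Proof.* The characteristic polynomials of paths satisfy $\chi_{2j+1}=x\chi_j^2-2\chi_j\chi_{j-1}$. Hence $\chi_{L-1}\equiv x^{L-1}\pmod 2$. It follows that $J^L$ is a scalar $\gamma\in k$.

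Raising (5) to the power $L$ shows that $\sigma=\rho_T^L$ satisfies $\sigma^2+\gamma\sigma+1=0$. So $\sigma$ is a unit in a ring with at most $|k|^2$ elements, and its order divides $\kappa_0=(|k|^2)!$. By Lemma 4.2, $T^{\kappa_0L}$ is a nonzero scalar modulo $\pi$. Take $\kappa=\kappa_0(|k|-1)$. ∎

**Lemma 4.4.** *Given a permutation $\Pi$ of the qubits, we can compute in time polynomial in $n$ a word equal to $E\Pi$, where $E$ is a noise operator.*

*Proof.* A *transvection along* $y\in\mathcal M$ is a map $x\mapsto x+c\,\beta(x,y)y$ with $c\in k$. It is its own inverse. Put $v_t=\rho_T^{\,t}a_1$. By (2), for $\lambda\in\Lambda\cap O$ the tame word $T^t(1+\lambda a_1)T^{-t}$ acts as the transvection along $v_t$ with $c=\lambda^2$. Every $c\in k$ arises in this way.

We have $\beta(v_t,v_{t+1})=\beta(a_1,b_1)=1$. The span of all the $v_t$ contains $a_1$ and $b_1$ and is invariant under $J=\rho_T+\rho_T^{-1}$, so it is all of $\mathcal M$. Thus $a_1$ is a cyclic vector for $\rho_T$, and any $N=2n$ consecutive vectors $v_t$ form a basis.

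Let $H_t=\operatorname{span}(v_t,v_{t+1})$. Transvections along $v_t$ and $v_{t+1}$ generate $\mathrm{SL}(H_t)$, which fixes $H_t^\perp$ pointwise and is transitive on $H_t\setminus\{0\}$. This gives the following rule.

> (∗) If $y-y'\in H_t$ and $y,y'\notin H_t^\perp$, then a bounded number of these transvections moves $y$ to $y'$.

We use it to obtain the transvections along an arbitrary $y\ne0$. Some $v_t$ with $N\le t<2N$ is not orthogonal to $y$. After shifting indices we may assume $\beta(y,v_N)\ne0$. We construct vectors $y_1=v_1,y_2,\dots,y_{N-1}$ such that

$$y_t-y\in\operatorname{span}(v_t,\dots,v_N),\qquad y_t\notin H_t^\perp .$$

Given $y_t$ with $t\le N-2$, put $y_{t+1}=y_t+cv_t+c'v_{t+1}$. Choose $c$ to cancel the coefficient of $v_t$ in $y_t-y$. Then choose $c'$ so that $\beta(y_{t+1},v_t)\neq0$ and $\beta(y_{t+1},v_{t+2})\neq0$. Each condition excludes one value of $c'$, and $|k|\ge4$, so this is possible.

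Rule (∗) moves $y_t$ to $y_{t+1}$, and finally moves $y_{N-1}$ to $y$. So a computable product of $O(n)$ available transvections sends $v_1$ to $y$. Conjugating the transvections along $v_1$ by this product gives all transvections along $y$.

A transposition of two qubits acts on $\mathcal M$ as an element of $\mathrm{Sp}(4,k)$, which is a product of a bounded number of transvections. We can therefore compute a tame word $W$ of polynomial length with $\rho(W)=\rho(\Pi)$. By Lemma 4.2, $W\Pi^{-1}$ is a noise operator. ∎

**Corollary 4.5.** *Let $g\in\mathcal S$, and let $\hat g$ denote $g$ applied to a given list of 11 distinct qubits. In polynomial time we can compute a word equal to $E'\hat gE$, where $E$ and $E'$ are noise operators.*

*Proof.* Let $\Pi$ move the listed qubits to positions $1,\dots,11$. Lemmas 3.1 and 4.4 give a word equal to

$$(E'\Pi^{-1})\,W_g\,(E''\Pi)=E'\,\hat g\,(\Pi^{-1}E''\Pi).$$

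Conjugation by a permutation of the qubits preserves noise operators. ∎

## 5 Interpolation of words

**Lemma 5.1.** *Let $n+1$ be a power of 2. Given $n$, a word $W$ and $K\geq1$, with $n$ and $K$ in unary, and given an oracle for* `Monomer-Dimer`$(m)$*, we can compute in polynomial time some $\alpha\in F$ with $\nu\big(\alpha-\langle\mathbf 0|W|\mathbf 0\rangle\big)\ge K$.*

*Proof.* We first prove this for a product of the operators $T$, $T^{-1}$ and $Q$. All three have entries in $O$. Rewrite each $Q$ as $T^{-1}\cdot(TQ)$. Let $\Phi(s)$ be the amplitude obtained by replacing every $T^{-1}$ with $T^{Ps-1}$, where $P$ is as in Lemma 4.3. We want $\Phi(0)$.

For $s\ge1$, the product consists of columns $T$ and $TQ$, and no two of the latter are adjacent. By Proposition 2.1, $\Phi(s)$ is given by one oracle query.

Write $T^P=1+\pi Y$ with $Y$ a matrix over $O$. Then $T^{Ps}=\sum_j\binom sj\pi^jY^j$ for $s\geq0$. If there are $N$ occurrences of $T^{-1}$, it follows that

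$$\Phi(s)=\sum_{j_1,\dots,j_N\geq0}c_{j_1,\dots,j_N}\,\pi^{j_1+\dots+j_N}\prod_{i=1}^N\binom s{j_i},$$

with coefficients $c_{j_1,\dots,j_N}\in O$ independent of $s$. Terms with $\sum j_i\ge K$ vanish modulo $\pi^K$. The other terms are polynomials in $s$ of degree less than $K$, so their $K$-th finite difference is zero. Therefore

$$\Phi(0)\equiv\sum_{s=1}^K(-1)^{s-1}\binom Ks\Phi(s)\pmod{\pi^K}.$$

Now let $W$ be a general word, of length $N$. Regard each coefficient $\lambda\in\Lambda$ as a separate variable. The amplitude is then a polynomial in $|\Lambda|=O(1)$ variables, of degree at most $N$ in each. For an integer $s\ge0$ we have

$$1+\frac sm\,a_1=m^{-s}Q^s .$$

Apply Lagrange interpolation on the grid $\{0,1/m,\dots,N/m\}^{|\Lambda|}$. It expresses the amplitude of $W$ as a linear combination of polynomially many amplitudes of the kind already treated. The multipliers are computable elements of $F$ of polynomial size, so their valuations are at least $-K'$ for some polynomially bounded $K'$. It suffices to compute each of those amplitudes modulo $\pi^{K+K'}$. ∎

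## 6 Exponential sums in the presence of noise

Let $f\in\mathbb F_3[x_1,\dots,x_p]$ have degree at most 3 and no constant term. Define

$$S(f)=\sum_{x\in\mathbb F_3^p}\omega^{f(x)} .$$

A *network* is a graph of maximum degree at most 5 in which each vertex $v$ carries a function $\varphi_v$. This function depends on values in $\mathbb F_3$ assigned to the edges at $v$, and it takes values in $\{0,1,\omega,\omega^2\}$. The *value* of the network is $\sum_\sigma\prod_v\varphi_v(\sigma)$, summed over all edge assignments $\sigma$.

For a set $\Delta$ of vertices, let $\partial\Delta$ be the set of edges with exactly one end in $\Delta$. A *$\Delta$-damaged value* is any sum

$$\sum_\sigma h(\sigma|_{\partial\Delta})\prod_{v\notin\Delta}\varphi_v(\sigma),$$

where $h$ is an arbitrary $O$-valued function and $\sigma$ assigns values to the edges having an end outside $\Delta$.

**Lemma 6.1.** *Given $f$ and $t\geq1$ in unary, we can construct in polynomial time a network with value $3^{4tp}S(f)$, such that every $\Delta$-damaged value with $|\Delta|\le t$ lies in $O\cdot S(f)$.*

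*Proof.* Substitute $x_i=y_{i,1}+\dots+y_{i,4t+1}$, and call the new variables *shares*. Expand $f$ as a sum of terms $f_1+\dots+f_N$, each involving at most three shares.

Let $d=\max(N,t+1)$. For each share take a $d\times d$ grid graph whose vertices carry the equality function. For each $s\le N$ add a *term vertex* with function $\omega^{f_s}$. Join it to the vertex $(s,s)$ in the grid of each share that occurs in $f_s$. The value of this network is $\sum_y\omega^{f(x(y))}=3^{4tp}S(f)$.

Now let $|\Delta|\le t$. Call a grid vertex *good* if its row or its column avoids $\Delta$. Call a term vertex *good* if it is outside $\Delta$ and all its neighbors are good.

Since $d>t$, every grid has a row and a column that avoid $\Delta$. So the good vertices of each grid form a nonempty connected subgraph. In a nonzero summand, all edges at these vertices carry one common value, which we take as the value of that share.

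If term vertex $s$ is not good, then either it lies in $\Delta$ or row $s$ of some grid meets $\Delta$. So at most $t$ term vertices are not good. Call a share *exposed* if its grid meets $\Delta$ or if it occurs in a term whose vertex is not good. At most $t+3t=4t$ shares are exposed.

Fix the values $y$ of all shares, and sum over the edges that meet no good grid vertex. Each good term vertex contributes $\omega^{f_s(y)}$. The vertices that are not good, including those of $\Delta$, together contribute an element of $O$. This element depends only on the exposed shares, because an edge from such a vertex to a good grid vertex belongs to an exposed share. Multiplying and dividing by $\omega^{f_s(y)}$ for the remaining terms, we can write the damaged value as

$$\sum_y h'(y)\,\omega^{f(x(y))},$$

where $h'$ is $O$-valued and depends only on the exposed shares.

Each $x_i$ has $4t+1$ shares, so it has an unexposed one. Change variables by replacing that share with $x_i$ itself. Then $h'$ does not depend on $x_1,\dots,x_p$, and the sum factors as an element of $O$ times $S(f)$. ∎

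**Lemma 6.2.** *Given $f$ and $K\geq 1$ in unary, we can compute in polynomial time an integer $n$, with $n+1$ a power of 2, and a word $W$ on $n$ qubits such that*

$$\langle\mathbf 0|W|\mathbf 0\rangle\equiv\varepsilon\,S(f)\pmod{\pi^K}$$

*for some unit $\varepsilon$ of $O$.*

*Proof.* Take the network of Lemma 6.1 with $t=10K$, and order its vertices. Allocate one qubit to each vertex and two qubits to each edge. Encode the edge values $0,1,2$ as $00,01,10$. Add idle qubits until $n$ is large enough and $n+1$ is a power of 2.

For an edge $e$ at $v$ and a value $c$, define an operator $Y_{v,e,c}$ on the qubits of $e$. It is $|c\rangle\langle00|$ if $v$ is the earlier end of $e$, and $|00\rangle\langle c|$ if $v$ is the later end. Put

$$Y_v=\sum_\sigma\varphi_v(\sigma)\bigotimes_{e\ni v}Y_{v,e,\sigma(e)},\qquad g_v=\begin{pmatrix}Y_v&I\\-I&0\end{pmatrix}.$$

Here $\sigma$ ranges over assignments to the edges at $v$, and the blocks refer to the qubit of $v$. The gate $g_v$ has determinant 1 and acts on at most 11 qubits. After padding with identity factors, it belongs to $\mathcal S$.

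Apply the gates $g_v$ in order, and take the amplitude. The qubit of $v$ is touched only by $g_v$, so $g_v$ may be replaced by $Y_v$. The qubits of an edge force its two ends to use the same value. So the amplitude is the value $3^{4tp}S(f)$ of the network.

By Corollary 4.5 we can compute a word $W$ equal to the same product with a noise operator before and after every gate. Factor out the units of these noise operators and expand them in monomials. Each resulting term is a circuit with some monomials inserted, of total degree $D$, say. That circuit has its amplitude in $O$, and if $D>0$ its coefficient has valuation greater than $D/5$. Terms with $D\ge5K$ therefore vanish modulo $\pi^K$.

Suppose $0<D<5K$. Let $\Delta$ be the set of vertices $v$ such that an inserted monomial acts on the qubit of $v$ or on a qubit of an edge at $v$. Then $|\Delta|\le2D\le t$.

For $v\notin\Delta$, the gate $g_v$ may still be replaced by $Y_v$. An edge with both ends outside $\Delta$ still forces equal values. What remains consists of the gates in $\Delta$, the inserted monomials, and the operators $Y_{v,e,c}$ with $v\notin\Delta$ and $e\in\partial\Delta$. These contract to an element of $O$ that depends only on the values on $\partial\Delta$. So the amplitude of this circuit is a $\Delta$-damaged value, and it lies in $O\cdot S(f)$ by Lemma 6.1. Its coefficient is divisible by $\pi$.

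Summing all terms, we get

$$\langle\mathbf 0|W|\mathbf 0\rangle\equiv\varepsilon_0\,(3^{4tp}+\pi c)\,S(f)\pmod{\pi^K}$$

for a unit $\varepsilon_0$ and some $c\in O$. Since 3 is a unit, so is the factor in front of $S(f)$. ∎

## 7 Main Theorem

The reduction passes through the following problems.

```
count the satisfying assignments of a Boolean circuit
        |   one bit at a time (below)
        v
decide whether 2^j divides S(f)
        |   Lemma 6.2, using Corollary 4.5 and Lemma 6.1
        v
compute the amplitude of a word modulo a power of pi
        |   Lemma 5.1, using Lemma 4.3
        v
Monomer-Dimer(m)
```

**Theorem 7.1.** *For every admissible $m$, the problem* `Monomer-Dimer`$(m)$ *is #P-hard. In particular, counting the matchings of a rectangular grid graph with some vertices of its top row deleted is #P-complete.*

*Proof.* Let $C$ be a Boolean circuit of NAND gates, and let $\#C$ be its number of satisfying assignments. Introduce a variable over $\mathbb F_3$ for each input and each gate. Write the following equations:

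- $x^2-x=0$ for each input $x$;
- $x''-1+xx'=0$ for each gate $x''$ with arguments $x,x'$;
- $x-1=0$ for the output $x$.

This is a system $q_1=\dots=q_r=0$ of degree at most 2, with exactly $\#C$ solutions. With new variables $s_1,\dots,s_r$, put $f=\sum_i s_iq_i$. Then $f$ has degree at most 3 and no constant term. Summing first over the $s_i$ gives $S(f)=3^r\,\#C$.

Given $j\geq1$, apply Lemmas 6.2 and 5.1 with $K=j\,\nu(2)$. We obtain an element $\alpha$ congruent to a unit times $\#C$ modulo $\pi^K$. Thus $2^j$ divides $\#C$ if and only if $\nu(\alpha)\ge K$. So the oracle lets us test this divisibility in time polynomial in $j$ and the size of $C$.

We now recover $\#C$ one bit at a time. Suppose we know its residue $c\in[0,2^{j-1})$ modulo $2^{j-1}$. Construct a circuit with exactly $\#C+2^j-c$ satisfying assignments, by taking a disjoint union with a comparison circuit. Test whether this number is divisible by $2^j$. If so, $\#C\equiv c\pmod{2^j}$, and otherwise $\#C\equiv c+2^{j-1}\pmod{2^j}$. The number of rounds needed is one more than the number of inputs of $C$. This proves #P-hardness.

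For $m=1$ the problem is clearly in #P. ∎

**Corollary 7.2.** *Let $m>0$ be admissible. Given a full rectangular grid and a set $S$ of vertices in its top row, it is #P-hard to compute the probability that all vertices of $S$ are monomers in the monomer-dimer model with weight $m$.*

*Proof.* Let $G_h$ be the rectangle with $h$ rows and $\ell$ columns. The probability in question is $m^{|S|}Z_m(G_h-S)/Z_m(G_h)$. Taking $S$ to be the whole top row gives the ratios $Z_m(G_{h-1})/Z_m(G_h)$, where $Z_m(G_0)=1$. These determine $Z_m(G_{n+1})$. One more query, with $S=([\ell]\setminus B)\times\{n+1\}$, then gives $Z_m(R(n,\ell,B))$. ∎
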